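\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\out}{\operatorname{out}}

\title{Fences and free quotients of Bianchi groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bianchi group, free quotient, corank, Zimmert set, Hermitian form, totally geodesic surface}
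\subjclass[2020]{Primary: 20H10, 11F06, Secondary: 11E39, 20E08}

\begin{document}

\begin{abstract}
The Bianchi group of discriminant $-\Delta$ was known to have a free quotient of rank $\Delta^{1/4-\epsilon}$ for large $\Delta$. We show that it has one of rank $\lfloor\sqrt\Delta/2\rfloor-1$ as soon as $\Delta\ge196$. We also determine which Bianchi groups $\PSL_2(\OO_d)$ have a non-abelian free quotient: all except $d=1,2,3,7,11,19$. For large $\Delta$, a free quotient of rank $\gg\sqrt\Delta$ remains after all parabolic and elliptic elements are killed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On the left below are five horizontal lines in the complex plane. Their heights are the fractions shown, multiplied by $\sqrt{43}/2$.

\begin{center}
\begin{tikzpicture}
\draw (0,0)--(5,0) node[right]{$0/1$};
\draw (0,1.2)--(5,1.2) node[right]{$1/3$};
\draw (0,1.8)--(5,1.8) node[right]{$1/2$};
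\draw (0,2.4)--(5,2.4) node[right]{$2/3$};
\draw (0,3.6)--(5,3.6) node[right]{$1/1$};
\node at (2.5,0.6) {$A$}; \node at (2.5,1.5) {$B$};
\node at (2.5,2.1) {$A$}; \node at (2.5,3) {$B$};
\node[draw,circle] (A) at (7.6,1.8) {$A$};
\node[draw,circle] (B) at (10.6,1.8) {$B$};
\draw[->] (A) to node[above]{$3$} (B);
\draw[->] (B) to[bend right=60] node[above]{$1$} (A);
\draw[->] (B) to[bend left=60] node[below]{$2$} (A);
\end{tikzpicture}
\end{center}

Let the group $\PSL_2(\ZZ[\frac{1+\sqrt{-43}}2])$ move them about by M\"obius transformations. The five lines turn into infinitely many circles, and no two of these cross. Each circle is the rim of a plane in hyperbolic three-space, and we may think of the planes as \emph{fences} dividing the space into \emph{pastures}.

Up to the action of the group there are three fences, one for each denominator. The two strips marked $A$ lie just below equivalent fences, so they belong to equivalent pastures, and similarly for $B$. Drawing a vertex for each kind of pasture and an edge for each kind of fence, we get a graph with three edges and at most two vertices. A walk from a point to one of its images traces a closed path in this graph. In this way the group maps onto a free group of rank two.

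How far can this be taken? For squarefree $d>0$, let $\OO_d$ be the ring of integers of $\QQ(\sqrt{-d})$, and let $-\Delta$ be its discriminant. The \emph{corank} of the Bianchi group $\PSL_2(\OO_d)$ is the largest rank of a free group onto which it maps. In 1973, Zimmert \cite{Zimmert} used such lines to show that the corank is at least the size of a certain set of integers below $\sqrt\Delta/2$, all of whose prime factors are inert (see Section \ref{sec:zimmert}). Grunewald and Schwermer \cite{GS} extended the method to orders.

Lower bounds for Zimmert's set require small inert primes, and these are hard to find. Mason, Odoni and Stothers \cite{MOS} proved that the corank is $\gg\log\Delta$, and that it is at least two for $\Delta>10^{476}$. Schlage-Puchta \cite{SP} improved the growth to $\Delta^{1/4-\epsilon}$, which is the best earlier bound known to us. Two problems remain from this work: to find the finitely many Bianchi groups with no non-abelian free quotient, and to reach the scale $\sqrt\Delta$ on which the construction takes place. We solve both, by dispensing with inert primes.

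\begin{theorem}[Main Theorem, Introductory Version]\label{thm:intro}
The group $\PSL_2(\OO_d)$ has a non-abelian free quotient if and only if
\[
d\notin\{1,2,3,7,11,19\}.
\]
If $\Delta\ge196$, it has a free quotient of rank $\lfloor\sqrt\Delta/2\rfloor-1$.
\end{theorem}

The fences in this theorem run out into the cusps of the Bianchi orbifold. Jung and Reid \cite{JR} showed that for large $d$ the orbifold also contains $\gg d$ \emph{closed} embedded totally geodesic surfaces, and Lowry-Duda and Zubrilina \cite{LZ} determined the $d$ for which there are none. These surfaces may cross one another. Our second result selects a large family of them which neither cross nor separate.

\begin{theorem}\label{thm:closed}
There is a constant $c>0$ such that, for all large $d$, the orbifold $\PSL_2(\OO_d)\backslash\HH^3$ contains at least $c\sqrt\Delta$ pairwise disjoint, two-sided, closed embedded totally geodesic $2$-orbifolds whose union has connected complement.
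\end{theorem}

Free quotients have been obtained from disjoint totally geodesic hypersurfaces before, notably by Lubotzky \cite{Lubotzky}, who passes to congruence covers. Here we must stay in the Bianchi group itself. A congruence will keep the fences apart, and most of the work goes into showing that there are few kinds of pasture.

\section{Fences and pastures: the statement of the Main Theorem}

\subsection{Integral forms and their planes}\label{sec:forms}

Let $\OO$ be an order of discriminant $-\Delta$ in an imaginary quadratic field $K\subset\CC$, and let $\Gamma=\SL_2(\OO)/\{\pm1\}$. Put $\delta=i\sqrt\Delta$. Then $\OO=\ZZ+\ZZ\omega$, where $\omega$ is $\delta/2$ or $(1+\delta)/2$ according as $\Delta$ is even or odd. We measure imaginary parts by
\[
y(z)=(z-\overline z)/\delta,
\]
so that $y(1)=0$ and $y(\omega)=1$. In particular $\overline x\equiv x\pmod{\delta\OO}$ for all $x\in\OO$.

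Every Hermitian form on $\CC^2$ can be written as
\[
H(x_1,x_2)=a|x_1|^2+y(\beta x_1\overline{x}_2)+c|x_2|^2,\qquad a,c\in\RR,\ \beta\in\CC,
\]
and we abbreviate this to $H=[a,\beta,c]$. Call $H$ \emph{integral} if it takes integer values on $\OO^2$, or equivalently if $a,c\in\ZZ$ and $\beta\in\OO$. An integral form is \emph{primitive} if it is not a proper integer multiple of another. Define
\[
D(H)=|\beta|^2-\Delta ac,\qquad
\langle H,H'\rangle=\beta\overline{\beta'}+\overline\beta\beta'-\Delta(ac'+a'c).
\]
Thus $\langle H,H\rangle=2D(H)$. The \emph{discriminant} $D(H)$ is $-\Delta$ times the determinant of $H$. So $D$ and the pairing, which has signature $(3,1)$, are invariant under the action $gH=H\circ g^{-1}$ of $\SL_2(\CC)$.

If $D(H)>0$, then $H(z,1)=0$ defines a line when $a=0$, and otherwise a circle of radius $\sqrt{D(H)/\Delta}\,/|a|$. We call both circles. The circle bounds a plane in the upper half-space $\HH^3$, whose \emph{positive side} faces the region $H>0$. For two such forms, with discriminants $D,D'$ and pairing $t$, the hyperboloid model gives the usual three cases.
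\begin{itemize}
\item If $t^2<4DD'$, the planes cross.
\item If $t^2=4DD'$, they coincide, or they are disjoint with tangent circles.
\item If $t^2>4DD'$, they lie at a distance $\rho$ with $\cosh^2\rho=t^2/(4DD')$.
\end{itemize}
Since the integral forms make up a lattice, only finitely many of bounded positive discriminant have planes meeting a given compact set.

\subsection{The map of a fencing}

\begin{definition}
A \emph{fencing} is a non-empty finite union $\FF$ of $\Gamma$-orbits of integral forms of positive discriminant, such that distinct members have disjoint planes. The planes are its \emph{fences}, and the components of their complement in $\HH^3$ are its \emph{pastures}.

The \emph{map} of $\FF$ is the directed graph $G$ with a vertex for each orbit of pastures and an edge for each orbit of forms. The edge of $H$ runs from the pasture on the negative side of its plane to the pasture on the positive side.
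\end{definition}

Note that a fencing never contains both $H$ and $-H$. Write $\out(v)$ for the number of edges leaving a vertex $v$.

\begin{proposition}\label{prop:map}
If the map $G$ has $V$ vertices and $E$ edges, then $\Gamma$ surjects onto $\pi_1(G)$, which is free of rank
\[
E-V+1=1+\sum_v(\out(v)-1).
\]
The kernel contains every element preserving a pasture, and every element of finite order.
\end{proposition}

\begin{proof}
The fences are disjoint and locally finite, and each separates $\HH^3$. So the graph $T$ with pastures as vertices and fences as edges is a tree. The group acts on $T$ preserving the directions of edges, with quotient $G$. Fix a vertex $v_0$ of $T$, and send $\gamma$ to the image in $G$ of the path from $v_0$ to $\gamma v_0$. By \cite[\S I.5.4]{Serre} this is a surjection onto $\pi_1(G)$, whose kernel is generated by the vertex stabilisers. An element of finite order fixes a vertex.
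\end{proof}

\subsection{The Main Theorem}

Here is the full statement.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\OO$ and $\Gamma$ be as above.
\begin{enumerate}
\item If $\Delta\ge196$, then $\Gamma$ has corank at least $\lfloor\sqrt\Delta/2\rfloor-1$.
\item If $\OO$ is maximal, then $\Gamma$ has corank at least two if and only if $\Delta\notin\{3,4,7,8,11,19\}$.
\item There is an absolute constant $c>0$ such that, if $\OO$ is maximal and $\Delta$ is large, the quotient of $\Gamma$ by the subgroup generated by all its parabolic and elliptic elements has corank at least $c\sqrt\Delta$.
\end{enumerate}
\end{theorem}

Section \ref{sec:cong} gives the congruence that supplies our fencings. In Section \ref{sec:farey} we build one from Farey fractions and prove the first part. The second part needs a fence through a different cusp, which we find in Section \ref{sec:cusp}. In Section \ref{sec:closed} we use closed fences and the spectral gap to prove the third part, together with Theorem \ref{thm:closed}.

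\section{A congruence keeps the fences apart}\label{sec:cong}

The following invariant is used in \cite[Proposition 5.4]{JR} and \cite[\S2.1]{LZ} to prove that a single surface is embedded. We will use it to compare different surfaces as well.

\begin{lemma}\label{lem:residue}
The residue of $\beta$ modulo $\delta\OO$ is constant on the $\Gamma$-orbit of an integral form $[a,\beta,c]$.
\end{lemma}

\begin{proof}
We have $\delta H(x)=x^TQ\overline x$, where
\[
Q=\begin{pmatrix}\delta a&\beta\\-\overline\beta&\delta c\end{pmatrix}\equiv\beta J\pmod{\delta\OO},
\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
For $g\in\SL_2(\OO)$, the matrix belonging to $H\circ g$ is $g^TQ\overline g\equiv\beta g^TJg=\beta J$.
\end{proof}

\begin{proposition}\label{prop:cong}
Let $H,H'$ be integral forms of discriminants $D,D'$, and let $t=\langle H,H'\rangle$. Then $t$ modulo $\Delta$ depends only on the orbits of $H$ and $H'$, and
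\[
t^2\equiv4DD'\pmod\Delta.
\]
\end{proposition}

\begin{proof}
Modulo $\Delta$, the integer $t$ is the trace of $\beta\overline{\beta'}$. For $x\in\OO$, the trace of $\delta x$ is $-\Delta y(x)\in\Delta\ZZ$. So the first claim follows from Lemma \ref{lem:residue}. For the second,
\[
t^2-4DD'\equiv(\beta\overline{\beta'}-\overline\beta\beta')^2=-\Delta\,y(\beta\overline{\beta'})^2\equiv0\pmod\Delta.\qedhere
\]
\end{proof}

The integer $(4DD'-t^2)/\Delta$ is the analogue of the one that governs intersections of Hirzebruch--Zagier curves \cite{HZ}.

\begin{corollary}\label{cor:apart}
Let $H,H'$ be integral forms of positive discriminants $D,D'$.
\begin{enumerate}
\item If $4D<\Delta$, then $\Gamma H$ is a fencing, and no two of its members have pairing $-2D$.
\item If $4DD'<\Delta$, then no plane of $\Gamma H$ crosses a plane of $\Gamma H'$.
\end{enumerate}
\end{corollary}

\begin{proof}
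The pairing of two members of $\Gamma H$ is congruent to $2D$ modulo $\Delta$. It is therefore at least $2D$, or at most $2D-\Delta<-2D$. So their planes do not cross. If the planes coincide, the forms agree up to sign, and opposite signs would give pairing $-2D$. This proves (1). In (2), $t^2-4DD'$ is a multiple of $\Delta$ greater than $-\Delta$, so it is non-negative.
\end{proof}

\section{Lattices and the Farey fencing}\label{sec:farey}

\subsection{The Farey fencing}

For coprime integers $k$ and $n\ge1$, let
\[
H_{k/n}=[0,n,-k].
\]
This is a primitive form of discriminant $n^2$. Its circle is the line $y(z)=k/n$, and its positive side is the upper one. Fix an integer $N\ge2$ with $4N^2\le\Delta$, and let $\FF_N$ be the union of the orbits of all $H_{k/n}$ with $n\le N$. Translation by $\omega$ takes $H_{k/n}$ to $H_{(k+n)/n}$, so there are finitely many orbits.

The orbit of $H_{0/1}$ alone is familiar. It gives the splitting of Frohman and Fine \cite{FF}, and its circles form the Schmidt arrangement of \cite{StangeVis}.

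\begin{proposition}
The set $\FF_N$ is a fencing.
\end{proposition}

\begin{proof}
Let $H\in\Gamma H_{k/n}$ and $H'\in\Gamma H_{k'/n'}$. By Proposition \ref{prop:cong}, their pairing $t$ is congruent to $2nn'$ modulo $\Delta$. Since $4nn'\le\Delta$, this forces $|t|\ge2nn'$, so the planes do not cross.

If the planes coincide, then $H'=\pm H$ by primitivity. Suppose $H'=-H$. Then $n=n'$, and Lemma \ref{lem:residue} gives $2n/\delta\in\OO$. This number is non-real and has absolute value at most $1$. But non-real elements of $\OO$ have absolute value at least $\sqrt\Delta/2\ge2$.
\end{proof}

Let $G_N$ be the map of $\FF_N$. Give the edge of $H_{k/n}$ the \emph{label} $n$, which is well defined because the discriminant is $n^2$. Several edges may share a label. Throughout this section, intervals such as $(N-n,N]$ are intervals of integers.

\begin{lemma}\label{lem:strip}
Let $n\le N$, let $m\in(N-n,N]$, and suppose that $km\equiv-1\pmod n$. Then an edge labelled $m$ leaves the head of the edge of $H_{k/n}$. In particular, $\out(v)\ge1$ for every vertex $v$ of $G_N$.
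\end{lemma}

\begin{proof}
Put $l=(km+1)/n$. Then $ln-km=1$, so every fraction strictly between $k/n$ and $l/m$ has denominator at least $n+m>N$.

The fences which are hemispheres have radius at most $N/\sqrt\Delta\le1/2$. A vertical fence cannot cross the fence over $\RR$, so its form is $[0,\pm n',c]$ with $n'\le N$. It therefore stands over a line on which $y$ is a fraction of denominator at most $N$. Hence the points of $\HH^3$ of height greater than $1$ over the strip $k/n<y(z)<l/m$ lie in a single pasture. This pasture is on the positive side of $H_{k/n}$ and the negative side of $H_{l/m}$.

For the last claim, every vertex is the head or the tail of an edge. Every $k$ prime to $n$ has a corresponding $m$, so every head is also a tail.
\end{proof}

\subsection{When two lines are the same fence}

We now need a supply of equivalences between lines. We get it by trading each line for a lattice, taken up to the action of $\SL_2(\ZZ)$. The key is that the imaginary part of a Hermitian pairing behaves like a determinant; compare the dictionary between circles and lattices for $\ZZ[i]$ in \cite[\S\S3--4]{StangeSens}.

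\begin{lemma}\label{lem:lattice}
Let $k,k'$ be prime to $n$, and suppose that $k'\equiv|\lambda|^2k\pmod n$ for some $\lambda\in\OO$. Then $H_{k/n}$ and $H_{k'/n}$ lie in the same $\Gamma$-orbit.
\end{lemma}

\begin{proof}
For a column $x\in\OO^2$, let $U(x)$ be the $2\times2$ integer matrix whose rows are the coordinates of $x_1$ and $x_2$ in the basis $1,\omega$. Then
\[
H_{0/1}(x)=y(x_1\overline x_2)=-\det U(x).
\]
For $\sigma\in\SL_2(\ZZ)$ we have $U(\sigma x)=\sigma U(x)$, so $H_{0/1}\circ\sigma=H_{0/1}$. Also
\[
H_{k/n}=H_{0/1}\circ M_k,\qquad M_k=\begin{pmatrix}n&-k\omega\\0&1\end{pmatrix}.
\]
The lattice $\Lambda_k=M_k\OO^2$ equals $n\OO^2+\OO u_k$, where $u_k=(-k\omega,1)^T$. Since $\lambda$ is invertible modulo $n$, it also equals $n\OO^2+\OO\lambda u_k$.

The matrices $U(\lambda u_k)$ and $U(u_{k'})$ have determinants $|\lambda|^2k$ and $k'$, which are the same unit modulo $n$. As $\SL_2(\ZZ)$ surjects onto $\SL_2(\ZZ/n\ZZ)$, there is a $\sigma\in\SL_2(\ZZ)$ with $\sigma\lambda u_k\equiv u_{k'}\pmod{n\OO^2}$. Then $\sigma\Lambda_k=\Lambda_{k'}$. So $g=M_{k'}^{-1}\sigma M_k$ preserves $\OO^2$ and has determinant $1$, and $H_{k'/n}\circ g=H_{k/n}$.
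\end{proof}

\subsection{Neighbours}

It is not necessary to know the vertices of $G_N$ exactly. We only keep track of the labels.

\begin{definition}
Two labels are \emph{neighbours} if edges with those labels leave a common vertex of $G_N$. Let $\kappa$ be the number of classes of the equivalence relation that this generates on $\{1,\dots,N\}$.
\end{definition}

\begin{proposition}\label{prop:neighbours}
\leavevmode
\begin{enumerate}
\item The corank of $\Gamma$ is at least $N-\kappa+1$.
\item Let $n\le N$, and let $m,m'\in(N-n,N]$ be prime to $n$. If $m'\equiv|\lambda|^2m\pmod n$ for some $\lambda\in\OO$, then $m$ and $m'$ are neighbours. In particular, this holds if $m'/m$ is a square modulo $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $N$ singleton classes, and for each vertex $v$ in turn merge the classes of the labels leaving $v$. Since $\out(v)\ge1$, this lowers the number of classes by at most $\out(v)-1$. So $\sum_v(\out(v)-1)\ge N-\kappa$, and (1) follows from Proposition \ref{prop:map}.

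For (2), choose $k,k'$ with $km\equiv k'm'\equiv-1\pmod n$. Then $k\equiv|\lambda|^2k'$, so $H_{k/n}$ and $H_{k'/n}$ give the same edge by Lemma \ref{lem:lattice}. By Lemma \ref{lem:strip}, edges labelled $m$ and $m'$ leave its head.
\end{proof}

The next lemma uses only squares. This is why the splitting of primes in $K$ plays no part in the bound.

\begin{lemma}\label{lem:kappa}
If $N\ge7$, then $\kappa\le2$.
\end{lemma}

\begin{proof}
Let $P$ be the largest prime up to $N$. Then $N-P\le N/4$, except that $N-P=3$ when $N=10$. This holds by inspection for $N<30$. For $N\ge30$ it follows from Nagura's theorem \cite{Nagura} that there is a prime between $x$ and $6x/5$ for all $x\ge25$. In particular, $2P>N+2$. Let
\[
B=(N-P,N]\smallsetminus\{P\}.
\]
We apply Proposition \ref{prop:neighbours}(2) with various moduli $n$.

\emph{Step 1: the labels in $B$ lie in at most two classes.} They are all prime to $P$. Taking $n=P$, the quadratic residues modulo $P$ in $B$ are neighbours of one another, and so are the non-residues.

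\emph{Step 2: $P$ has a neighbour in $B$.} Take $n=P-2$, which is odd and at least $5$. The interval $(N-n,N]$ contains $P$, and contains an $m'\equiv4P\pmod n$. Since $n\nmid3P$, we have $m'\ne P$, so $m'\in B$.

\emph{Step 3: every $m$ with $2\le m\le N-P$ has a larger neighbour.} Set aside for a moment the case $m=3$, $N\equiv1\pmod3$. Then $4m\le N$. It suffices to find an odd $n\in(N-m,N]$ prime to $m$, since this modulus makes $m$ and $4m$ neighbours.

The interval $(N-m,N]$ contains one integer from each class modulo $m$. If $m$ is even, take $n\equiv1\pmod m$. If $m$ is odd, the integers in the classes $1$ and $2$ are consecutive unless $N\equiv1\pmod m$. Those in the classes $-2$ and $-1$ are consecutive unless $N\equiv-2\pmod m$. Both exceptions occur together only in the case set aside. So the interval contains two consecutive integers prime to $m$, and one of them is odd.

Now let $m=3$ and $N\equiv1\pmod3$. With $n=N$, the label congruent to $27$ modulo $N$ is a neighbour of $3$. It exceeds $3$ unless $N$ divides $24$, $25$ or $26$. That would mean $N=13$ or $N=25$, and in both cases $N-P<3$.

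\emph{Step 4: the label $1$.} If $N\nmid24$, some unit modulo $N$ has square different from $1$, and $n=N$ gives the label $1$ a larger neighbour. By Steps 2 and 3 and descending induction, every label is then equivalent to one in $B$. So $\kappa\le2$ by Step 1.

There remain $N=8,12,24$, for which $P=7,11,23$. With $n=5$ we find the respective pairs of neighbours $\{4,6\}$, $\{8,12\}$ and $\{21,24\}$. Each pair consists of a residue and a non-residue modulo $P$. So $B$ lies in a single class, which contains every label greater than $1$, and again $\kappa\le2$.
\end{proof}

\subsection{Proof of the Main Theorem, First Part}

\begin{theorem}[Main Theorem, First Part]
If $\Delta\ge196$, then $\Gamma$ has corank at least $\lfloor\sqrt\Delta/2\rfloor-1$.
\end{theorem}

\begin{proof}
Take $N=\lfloor\sqrt\Delta/2\rfloor\ge7$, and combine Proposition \ref{prop:neighbours}(1) with Lemma \ref{lem:kappa}.
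\end{proof}

\section{A visit to another cusp}\label{sec:cusp}

For small $\Delta$ there is little room for Farey fractions. But when the class number exceeds one there are other cusps, and we can put a fence through one of them. In this section and the next, $\OO$ is maximal.

Let $H$ be an integral form with $0<4D(H)<\Delta$. For $\gamma\in\Gamma$, let $\iota_H(\gamma)$ be the number of fences of $\Gamma H$, counted with sign, crossed by a path from a point $p$ off the fences to $\gamma p$. This is a homomorphism $\Gamma\to\ZZ$, independent of $p$. If $G$ is the map of any fencing containing $H$, then $\iota_H$ factors through $\pi_1(G)$, since it counts the signed traversals of one edge.

\begin{lemma}\label{lem:cusp}
Let $\xi\in\PP^1(K)$, and let $\Gamma_\xi$ be the group of unipotent elements of $\Gamma$ fixing $\xi$. Then $\iota_H$ is non-zero on $\Gamma_\xi$ if and only if some circle of $\Gamma H$ passes through $\xi$.
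\end{lemma}

\begin{proof}
Move $\xi$ to $\infty$ by an element of $\SL_2(K)$. Then $\Gamma_\xi$ becomes a lattice of translations. The leading coefficients of the transformed forms are rational numbers with a common denominator, so the hemispherical fences have bounded radius. A high enough horizontal path therefore meets only vertical fences. If there are none, then $\iota_H$ vanishes on $\Gamma_\xi$.

Otherwise the vertical fences are parallel, so any two have pairing $\pm2D(H)$. By Corollary \ref{cor:apart}(1) the sign is $+$, and their positive sides all face the same way. A translation in $\Gamma_\xi$ transverse to them then has non-zero count.
\end{proof}

\begin{proposition}\label{prop:class}
If $K$ has class number greater than one, then $\Gamma$ has corank at least two.
\end{proposition}

\begin{proof}
Here $\Delta\ge15$. Let $\fa=(u_1,u_2)$ be a non-principal ideal. Choose $v_1,v_2\in\fa^{-1}$ with $u_1v_2-u_2v_1=1$. Then
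\[
g=\begin{pmatrix}u_1&v_1\\u_2&v_2\end{pmatrix}\in\SL_2(K)
\]
maps $\fa^{-1}\oplus\fa$ onto $\OO^2$. The point $\xi=g(\infty)=u_1/u_2$ is not in the orbit $\Gamma\infty$.

The fractional ideal $\fa\overline\fa^{-1}$ has norm one, so it is a lattice in $\CC$ of covolume $\sqrt\Delta/2$. By Hermite's bound it contains a $\mu\ne0$ with
\[
|\mu|^2\le\sqrt{\Delta/3}<\Delta/4.
\]
For $x_1\in\fa^{-1}$ and $x_2\in\fa$ we have $\mu x_1\overline x_2\in\OO$. Hence $H=[0,\mu,0]\circ g^{-1}$ is integral. It has discriminant $|\mu|^2$, and its circle passes through $\xi$.

The points of $\PP^1(K)$ on the circle of $H_{0/1}$ form the set $\QQ\cup\{\infty\}\subset\Gamma\infty$. So no circle of $\Gamma H_{0/1}$ passes through $\xi$, and the orbits $\Gamma H$ and $\Gamma H_{0/1}$ have no plane in common. By Corollary \ref{cor:apart}, their union is a fencing. Let $G$ be its map.

By Lemma \ref{lem:cusp}, the homomorphism $\iota_{H_{0/1}}$ is non-zero but vanishes on $\Gamma_\xi$, whereas $\iota_H$ does not vanish on $\Gamma_\xi$. The two are therefore linearly independent. Both factor through $\pi_1(G)$, so this free group has rank at least two.
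\end{proof}

\begin{theorem}[Main Theorem, Second Part]
For $\OO$ maximal, $\Gamma$ has corank at least two if and only if $\Delta\notin\{3,4,7,8,11,19\}$.
\end{theorem}

\begin{proof}
For the six listed values, Swan's presentations \cite{Swan} show that the abelianisation of $\Gamma$ has rank at most one. So $\Gamma$ has no non-abelian free quotient.

For the other values, Proposition \ref{prop:class} lets us assume that the class number is one. This excludes $\Delta=15,20,23,24,31,35$, so $\Delta\ge36$. Non-real elements of $\OO$ have norm at least $\Delta/4$, so none has norm $3$. Thus $3$ is unramified, and $2$ is a norm modulo $3$. In the fencing $\FF_3$, Proposition \ref{prop:neighbours}(2) with $n=3$ makes $1$ and $2$ neighbours. Hence $\kappa\le2$, and the corank is at least $3-2+1=2$.
\end{proof}

This completes the proof of Theorem \ref{thm:intro}.

\section{Closed fences and the spectral gap}\label{sec:closed}

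A fence that avoids every cusp is out of reach of Farey fractions. In compensation, such fences keep a definite distance from one another, and this will force all the pastures to be equivalent. Write $K=\QQ(\sqrt{-d})$ with $d$ squarefree and large, and let $d_1$ be the odd part of $d$. Then $d_1\mid\Delta\mid8d_1$. Put $X=\sqrt\Delta/20$.

\subsection{A supply of closed fences}

Let $\mathcal S$ be the set of pairs $(D,r)$ such that
\begin{itemize}
\item $D$ is a multiple of $8$ with $0<D\le X$ which is not a norm from $K$;
\item $r$ is a residue modulo $d_1$ with $r^2\equiv D\pmod{d_1}$.
\end{itemize}
We count these pairs by the method of \cite[\S4]{JR}, with Burgess's bound in place of the P\'olya--Vinogradov inequality. We need two results.

The first is \cite[Corollary 4.2]{JR}, a consequence of \cite[Theorem 5.1]{BL}. There are constants $\alpha,\eta>0$ such that, for all large squarefree $d$, there is a set $\mathcal P$ of primes inert in $K$ with
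\begin{equation}\label{eqn:inert}
d^\alpha\le p\le d^{1/4-\eta}\quad(p\in\mathcal P),\qquad\sum_{p\in\mathcal P}\frac1p>\frac14.
\end{equation}
The second is Burgess's bound \cite{Burgess}. For a non-principal character $\chi$ to a cubefree modulus $e$, any integer $\nu\ge1$ and any $\epsilon>0$,
\begin{equation}\label{eqn:burgess}
\sum_{j\le Y}\chi(j)\ll_{\nu,\epsilon}Y^{1-1/\nu}e^{(\nu+1)/(4\nu^2)+\epsilon}.
\end{equation}

\begin{lemma}\label{lem:count}
We have $|\mathcal S|\gg\sqrt\Delta$.
\end{lemma}

\begin{proof}
The number of square roots of $D$ modulo $d_1$ is $R(D)=\sum_{e\mid d_1}\left(\frac De\right)$. Fix $p\in\mathcal P$, and put $Y=X/(8p)\ge d^{1/4+\eta}/160$. If $p\nmid j$, then the odd inert prime $p$ divides $8pj$ exactly once, so $8pj$ is not a norm. We have
\[
\sum_{j\le Y,\ p\nmid j}R(8pj)=\sum_{e\mid d_1}\left(\frac{8p}e\right)\sum_{j\le Y,\ p\nmid j}\left(\frac je\right).
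\]
Dropping the condition $p\nmid j$ changes each inner sum by at most $Yd^{-\alpha}$. The term $e=1$ then gives $\lfloor Y\rfloor$. Apply \eqref{eqn:burgess} with a fixed $\nu>1/(4\eta)$ and a small $\epsilon$. It shows that each term with $e>1$ is $O(Yd^{-\theta})$, for some fixed $\theta>0$. There are $d^{o(1)}$ terms, so the total is $(1+o(1))Y$, uniformly in $p$.

Now sum over $\mathcal P$. Each $D\le X<d$ has at most $1/\alpha$ prime factors in $\mathcal P$. So \eqref{eqn:inert} gives $|\mathcal S|\ge(\alpha+o(1))X/32$.
\end{proof}

For $(D,r)\in\mathcal S$, represent $r$ by an integer divisible by $4$. Then $r^2\equiv D\pmod\Delta$, and
\[
H_{D,r}=[1,\,r,\,(r^2-D)/\Delta]
\]
is a primitive integral form of discriminant $D$. Completing the square gives
\[
H_{D,r}(x)=|x_1-rx_2/\delta|^2-D\,|x_2/\delta|^2.
\]
Since $D$ is not a norm, $H_{D,r}$ has no non-trivial zero in $K^2$. The image of its plane in $\Gamma\backslash\HH^3$ is closed in the sense of being compact \cite[Lemma 3.1]{JR}.

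Suppose that the orbits of $H_{D,r}$ and $H_{D',r'}$ share a plane. By primitivity, the two forms are equivalent up to sign. So $D=D'$, and $r\equiv\pm r'\pmod{\delta\OO}$ by Lemma \ref{lem:residue}. Taking norms gives $r\equiv\pm r'\pmod{d_1}$.

Choose one pair from each set $\{(D,r),(D,-r)\}$, and let $\mathcal C$ be the union of the corresponding orbits. Since $4X^2<\Delta$ and $4X<\Delta$, Corollary \ref{cor:apart} shows that $\mathcal C$ is a fencing. Its map has
\begin{equation}\label{eqn:edges}
E\ge|\mathcal S|/2\gg\sqrt\Delta
\end{equation}
edges.

\subsection{Only one kind of pasture}

Define $w>0$ by $\sinh2w=10$. Note that $2w<3$.

\begin{lemma}\label{lem:collar}
Distinct fences of $\mathcal C$ are at distance at least $2w$.
\end{lemma}

\begin{proof}
Let $H,H'\in\mathcal C$ be distinct, with discriminants $D,D'$ and pairing $t$. We know that $t^2-4DD'$ is a non-negative multiple of $\Delta$.

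Suppose it is zero. Then $F=2DH'-tH$ is a non-zero integral form with $D(F)=0$ and $\langle H,F\rangle=0$. Being degenerate, $F$ is a rational multiple of $|u_2x_1-u_1x_2|^2$ for some non-zero $u\in K^2$. The pairing of $H$ with this last form is $-\Delta H(u)$. So $H(u)=0$, which is impossible.

Hence $t^2-4DD'\ge\Delta$, and the distance $\rho$ between the planes satisfies
\[
\sinh^2\rho=\frac{t^2-4DD'}{4DD'}\ge\frac{\Delta}{4X^2}=100.\qedhere
\]
\end{proof}

Let $\Omega=\Gamma\backslash\HH^3$. The spectrum of the Laplacian on $\Omega$ lies in $\{0\}\cup[3/4,\infty)$, with $0$ simple; see \cite{Sarnak} or \cite[Chapter 7]{EGM}. So every bounded Lipschitz function $f$ on $\Omega$ with mean zero satisfies
\begin{equation}\label{eqn:gap}
\int_\Omega|\nabla f|^2\ge\frac34\int_\Omega f^2.
\end{equation}
That wide collars and a spectral gap together prevent a hypersurface from separating is a known principle. It is used for congruence manifolds by Douba and Vargas Pallete \cite{DV}, for example.

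\begin{proposition}\label{prop:one}
The map of $\mathcal C$ has a single vertex.
\end{proposition}

\begin{proof}
Let $s$ be the distance to the nearest fence. For each vertex $v$, define $f_v=\tanh(\min(s,w))$ on the pastures belonging to $v$, and $f_v=0$ elsewhere. This descends to a bounded Lipschitz function on $\Omega$.

By Lemma \ref{lem:collar}, the region $0<s<w$ is a disjoint union of collars, one on each side of each fence. In a collar the volume element is $\cosh^2s\,ds\,dA$, where $dA$ is area on the fence. Let $A_v$ be the total area, modulo $\Gamma$, of the sides of fences facing $v$. It is positive and finite. Then
\[
\int_\Omega|\nabla f_v|^2=A_v\int_0^w\frac{ds}{\cosh^2s}<A_v,
\]
while
\[
\int_\Omega f_v^2\ge A_v\int_0^w\sinh^2s\,ds=A_v\,\frac{\sinh2w-2w}4>\frac74A_v.
\]
If there were two vertices, some non-zero linear combination $f$ of their functions would have mean zero. The two functions live on disjoint open sets, so $\int|\nabla f|^2\le\frac47\int f^2$. This contradicts \eqref{eqn:gap}.
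\end{proof}

Proposition \ref{prop:one} says that the complement in $\Omega$ of the $E$ closed surfaces is connected. Together with \eqref{eqn:edges}, this proves Theorem \ref{thm:closed}.

\begin{theorem}[Main Theorem, Third Part]
For $\OO$ maximal and $\Delta$ large, $\Gamma$ surjects onto a free group of rank $\gg\sqrt\Delta$ by a homomorphism that kills every parabolic and elliptic element.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:map} and \ref{prop:one}, the fencing $\mathcal C$ gives a free quotient of rank $E$ in which the elliptic elements die.

Let $\gamma$ be parabolic, and suppose it preserves no pasture. Then it translates an axis in the tree $T$, so $\gamma^2$ moves every vertex across at least two edges. By Lemma \ref{lem:collar}, $\gamma^2$ moves every point of $\HH^3$ a distance at least $2w$. But a parabolic element moves some points by arbitrarily small distances. So $\gamma$ preserves a pasture, and lies in the kernel.
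\end{proof}

\section{Afterthoughts}

For large discriminants, the $-1$ in the first part can be removed.

\begin{proposition}
If $\OO$ is any order with $\Delta$ sufficiently large, then $\Gamma$ has corank at least $\lfloor\sqrt\Delta/2\rfloor$.
\end{proposition}

\begin{proof}
Let $N=\lfloor\sqrt\Delta/2\rfloor$. For large $N$ there are three primes in $[3N/4,N]$, and their product exceeds $\Delta$. So one of them, $P$, does not divide $\Delta$. The proof of Lemma \ref{lem:kappa} applies with this $P$. Every unit modulo $P$ is a norm from $\OO$, so Step 1 now puts $B$ in a single class. Hence $\kappa=1$.
\end{proof}

The elementary matrices account for very little of the Farey quotient.

\begin{proposition}
If $\OO$ is any order with $\Delta\ge196$, then the quotient of $\SL_2(\OO)$ by the normal closure of the elementary matrices has corank at least $\lfloor\sqrt\Delta/2\rfloor-2$.
\end{proposition}

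\begin{proof}
The normal closure is generated by the conjugates of the translations by $1$ and $\omega$. Take $N=\lfloor\sqrt\Delta/2\rfloor$. Translation by $1$ preserves a pasture of $\FF_N$, so it dies in $\pi_1(G_N)$. Translation by $\omega$ gives a closed path that traverses the edge of $H_{0/1}$ exactly once. Choosing a spanning tree that avoids this edge, we see that the path belongs to a free basis. Killing it lowers the rank by one.
\end{proof}

We have proved no upper bound. The first Betti number of a Bianchi group is at least $\Delta^{1-o(1)}$, by work of Rohlfs \cite{Rohlfs}, so homology leaves room for much larger free quotients. On the other hand, Corollary \ref{cor:apart}(2) stops keeping fences apart once their discriminants pass $\sqrt\Delta/2$. It would be interesting to know whether the corank is in fact $\Delta^{1/2+o(1)}$.

\section{Appendix: Zimmert's set}\label{sec:zimmert}

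For a maximal order, Zimmert's set consists of the positive integers $n\ne2$ with $4n^2+3\le\Delta$ whose prime factors are all inert in $K$. His theorem \cite{Zimmert} says that the corank is at least the number of its elements.

For $\Delta\ge196$, that number is at most $\lfloor\sqrt\Delta/2\rfloor-1$. So the first part of the Main Theorem gives, for every field, at least what Zimmert's theorem would give if every prime were inert.

The difference can be large. When $\Delta=479$, the primes $2,3,5,7$ all split, and Zimmert's set is $\{1\}$. The Farey fencing uses all ten denominators up to $\sqrt{479}/2$, and gives a free quotient of rank at least nine.

\end{document}
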